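\documentclass[leqno,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\M}{\mathfrak M}
\newcommand{\V}{{\rm V}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title[Average number of zeros for arbitrary distributions]{Average number of zeros for arbitrary distributions and mixed volume of Finsler zonoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_1,\ldots,f_n$ be independent random $C^1$ functions with arbitrary distributions on an $n$-dimensional manifold. Each $f_i$ determines a measurable family of zonoids in the cotangent spaces and a set of measure zero, its base locus. We prove that, away from the base loci, the zero hypersurfaces are almost surely transversal and the average number of their common points is $n!$ times the mixed symplectic volume of the zonoids. We then find the exact condition on the concentration of the mean areas of the hypersurfaces under which this formula holds on the whole manifold. For mean areas with densities in $L^{p_i}$ the condition is $\sum 1/p_i\le 1$. The proofs rest on a Kac--Rice formula valid for every random $C^1$ map.
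\end{abstract}
\maketitle

\section{Introduction}

Let $f_1,\ldots,f_n$ be independent random functions on a manifold $X$ of dimension $n$. Suppose first that $f_i$ is uniformly distributed on the unit sphere of a finite-dimensional Euclidean space $V_i\subset C^\infty(X,\R)$, and that the functions of $V_i$ have no common zero. D.~Akhiezer and B.~Kazarnovskii \cite[Theorem 1]{AK} proved that the average number of isolated solutions of $f_1=\ldots=f_n=0$ is, up to a constant, the mixed symplectic volume of $n$ families of ellipsoids in $T^*X$. For Gaussian fields see also \cite{ZK}. We determine what happens to this formula when nothing is assumed about the distributions.

A simple example shows what can go wrong. Take $n$ Gaussian linear forms on $\R^n$. They have one common zero, the origin. But at a point $x\ne0$ all the ellipsoids lie in the annihilator of $x$, so their mixed volume vanishes. The origin is a base point of the system, and the mixed volume does not count the zeros at base points.

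Known extensions of the formula exclude such behaviour by regularity assumptions. Kazarnovskii \cite{Ka} treats finite-dimensional Banach spaces of functions with Crofton measures, which may be signed. The most general result for random functions that we know of is due to L.~Mathis and M.~Stecconi \cite{MS}, who use the zonoid algebra of \cite{BBLM}. They replace the ellipsoids by zonoids and assume that $0$ is almost surely a regular value of $f_i$, that $f_i(x)$ has a density continuous at $(x,0)$, and that conditioning on $f_i(x)=0$ is suitably regular. The Kac--Rice formulas of \cite{St} and \cite{AAL} also need continuity assumptions. Without them one has the classical formula for almost every level \cite{Za}, which says nothing about the level $0$. In stochastic geometry, zonoids depending on a point were used in \cite{Sc}, \cite{Ho} for Poisson processes of hypersurfaces with translation regular intensity.

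We attach to every random $C^1$ function a measurable family of zonoids and a set of measure zero, called its base locus. Theorem \ref{first} says that the mixed volume formula always holds outside the base loci. This is parallel to the algebraic situation, where solutions are also counted outside the base loci \cite{KK}. In particular, the mixed volume is always a lower bound for the average number of zeros.

It remains to decide when the base loci contain no zeros. Let $\omega_i(t)$ be the largest mean area that the $i$-th hypersurface can have in a set of volume $t$. By Theorem \ref{second}, they contain none if
\begin{equation}\label{crit}
\liminf_{t\to0}\ t^{1-n}\,\omega_1(t)\cdots\omega_n(t)=0 .
\end{equation}
By Theorem \ref{third}, for any concave bounds on the $\omega_i$ that violate (\ref{crit}) the formula can fail, even for smooth hypersurfaces that are always transversal. Thus (\ref{crit}) is the exact criterion in terms of the $\omega_i$. In the setting of \cite{AK} we also compute the contribution of the base loci explicitly.

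The main tool is Theorem \ref{KR}. For an arbitrary random $C^1$ map, the limit in Kac's counting procedure exists at almost every point and gives the absolutely continuous part of the mean zero measure. This resembles S.~M\"uller's theorem on the distributional Jacobian \cite{Mu}. Related approximations of mean densities of random sets, under regularity assumptions, are studied in \cite{ACV}, \cite{Vi}. Degenerate zeros are handled by a localized form of the occupation time argument of \cite{AAL}. The proof of Theorem \ref{second} is a stopping argument of Calder\'on--Zygmund type. The examples of Theorem \ref{third} are modelled on Ponomarev's homeomorphisms \cite{Po} and on staircase laminates \cite{Fa}.

The results are stated in Section \ref{results}, together with their extension to arbitrary codimension. Section \ref{kac} deals with a single random map. The theorems of Section \ref{results} are proved in Section \ref{proofs}.

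\section{Main results}\label{results}

\subsection{Average number of zeros}\label{average}
The manifold $X$ is smooth, has no boundary and has a countable base. We fix an auxiliary Riemannian metric. The volume of a set $A$ is $|A|$, the open ball is $U(x,r)$, and $\HH^d$ is the Hausdorff measure. On $\R^c$ we use the maximum norm $\|\cdot\|$. Where measurability is not discussed, the expectation $\E$ is an upper integral.

Let $1\le c\le n$. Give $\F=C^1(X,\R^c)$ the topology of locally uniform convergence of $1$-jets. A {\it random map} is a Borel probability measure $P$ on $\F$. Since $\F$ is a Polish space, we can fix compact sets $K_1\subset K_2\subset\ldots\subset\F$ whose union has probability $1$. Put
$$Jf(x)=|df^1_x\wedge\ldots\wedge df^c_x|,\qquad Z(f)=\{x\ |\ f(x)=0,\ Jf(x)>0\}.$$
Then $Z(f)$ is a $C^1$ submanifold of codimension $c$. For $x\in X$ consider the locally compact spaces and the measures
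$$L_m(x)=\{f\in K_m\ |\ Jf(x)>0\},\qquad P_{x,\eps}(S)=\frac{P\{f\in S\ |\ \|f(x)\|\le\eps\}}{(2\eps)^c}.$$

\begin{definition}
We call $x$ a {\it base point} if $\limsup_{\eps\to0}P_{x,\eps}(S)=\infty$ for some $m$ and some compact $S\subset L_m(x)$. The set of base points is the {\it base locus}. A measure $\nu_x$ carried by $\bigcup_mL_m(x)$ is the {\it Kac measure} at $x$ if, on every $L_m(x)$, it is the vague limit of $P_{x,\eps}$ as $\eps\to0$.
\end{definition}

Vague convergence means convergence to a Radon measure on continuous functions with compact support. The base locus is a Borel set, because it suffices to take $\eps=2^{-j}$ and $S=\{f\in K_m\ |\ Jf(x)\ge1/m\}$. By Theorem \ref{KR} below, the base locus has volume zero and $\nu_x$ exists for almost all $x$. Another choice of the $K_m$ changes $\nu_x$ only for $x$ in a null set.

Now let $c=1$. Denote by $\ZZ(x)\subset T_x^*$ the closed convex set with support function
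\begin{equation}\label{support}
h(x,\xi)=\frac12\int|df_x(\xi)|\,d\nu_x(f).
\end{equation}
We call $\ZZ=\{\ZZ(x)\}$ the {\it Finsler zonoid} of $f$. Theorem \ref{KR} also describes it geometrically. If $u$ is a unit conormal of $Z(f)$, $\xi$ is a vector field and $A$ is a Borel set without base points, then
$$\int_Ah(x,\xi(x))\,dx=\frac12\,\E\int_{Z(f)\cap A}|u(\xi)|\,d\HH^{n-1}.$$
If $Z(f)$ has locally finite mean area, then $\ZZ(x)$ is a compact zonoid for almost all $x$. In general it may be unbounded. The mixed volume $\V$ of unbounded convex sets is understood as the supremum over their compact convex subsets.

Let $f_1,\ldots,f_n$ be independent random functions, $\ZZ_i$ their Finsler zonoids and $B$ the union of their base loci. For a Borel set $A\subset X$ put
\begin{align*}
\M_A&=\E\,\#\bigl(A\cap Z(f_1)\cap\ldots\cap Z(f_n)\bigr),\\
\V_A^F(\ZZ_1,\ldots,\ZZ_n)&=\int_A\V(\ZZ_1(x),\ldots,\ZZ_n(x))\,dx .
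\end{align*}
The second quantity is the mixed symplectic volume of \cite{AK}, taken over $A$. It does not depend on the metric. If $0$ is almost surely a regular value of each $f_i$, then $\M_A$ counts all common zeros in $A$.

\begin{theorem}\label{first}
Let $f_1,\ldots,f_n$ be independent random $C^1$ functions with arbitrary distributions. Then $|B|=0$. Almost surely, the hypersurfaces $Z(f_i)$ are transversal at all their common points outside $B$. For every Borel set $A\subset X$,
$$\M_A=n!\,\V^F_A(\ZZ_1,\ldots,\ZZ_n)+\M_{A\cap B}.$$
\end{theorem}
\noindent The proof is in \ref{proof1}.

\begin{corollary}\label{small}
Suppose that $P\{|f_i(x)|\le\eps\}=O(\eps)$ as $\eps\to0$, for each $i$ and each $x\in A$. No uniformity in $x$ is required. Then almost surely all common zeros of the $f_i$ in $A$ are non-degenerate, and their average number is $n!\,\V^F_A(\ZZ_1,\ldots,\ZZ_n)$.
\end{corollary}
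\begin{proof}
We have $A\cap B=\emptyset$. Degenerate zeros are excluded by Proposition \ref{bul}, applied to $(f_1,\ldots,f_n)$ with $q=1$.
\end{proof}

The assumptions of \cite{MS} imply that of Corollary \ref{small}. In that case their Kac--Rice formula shows that $\ZZ_i$ is, almost everywhere, their zonoid section centered at $0$.

\subsection{Zeros in the base locus}
The {\it mean area} of $Z(f_i)$ is the measure $\mu_i(A)=\E\,\HH^{n-1}(Z(f_i)\cap A)$. Given an open set $W\subset X$, put
\begin{equation}\label{omega}
\omega_i(t)=\sup\{\mu_i(A)\ |\ A\subset W,\ |A|\le t\}.
\end{equation}

\begin{theorem}\label{second}
If the functions $\omega_i$ are finite, then
$$\M_{B\cap W}\le C_n\liminf_{t\to0}\ t^{1-n}\,\omega_1(t)\cdots\omega_n(t),$$
where $C_n$ depends only on $n$. In particular, under condition {\rm(\ref{crit})} the hypersurfaces are almost surely transversal in $W$ and $\M_W=n!\,\V_W^F(\ZZ_1,\ldots,\ZZ_n)$.
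\end{theorem}

\begin{theorem}\label{third}
Let $w_1,\ldots,w_n$ be positive non-decreasing concave functions on $(0,1]$ with $\liminf_{t\to0}t^{1-n}w_1(t)\cdots w_n(t)>0$, and let $0<\eta<1$. On $X=W=(0,1)^n$ there are independent random $C^\infty$ functions $f_i$ without critical points, whose common zeros are always non-degenerate, such that $\omega_i\le w_i$ on $(0,1]$ and
$$0<\M_X\le1,\qquad n!\,\V_X^F(\ZZ_1,\ldots,\ZZ_n)\le\eta\,\M_X .$$
\end{theorem}
\noindent The proofs are in \ref{proof2} and \ref{proof3}. We do not determine the best value of $C_n$.

\begin{corollary}\label{Lp}
Let $p_1,\ldots,p_n\in[1,\infty]$. The equality $\M_X=n!\,\V_X^F(\ZZ_1,\ldots,\ZZ_n)$ holds for all $X$ and all systems whose mean areas $\mu_i$ have densities in $L^{p_i}_{\rm loc}$ if and only if $\sum1/p_i\le1$.
\end{corollary}
\begin{proof}
Let $W$ be relatively compact. By H\"older's inequality, $\omega_i(t)=o(t^{1-1/p_i})$ if $p_i<\infty$, and $\omega_i(t)=O(t)$ if $p_i=\infty$. So $\sum1/p_i\le1$ implies (\ref{crit}).

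If $\sum1/p_i>1$, choose $\beta_i\ge0$ with $\sum\beta_i=1$, such that $\beta_i<1/p_i$ for finite $p_i$ and $\beta_i=0$ otherwise. Apply Theorem \ref{third} to $w_i(t)=t^{1-\beta_i}$. Then $\mu_i$ has a density whose decreasing rearrangement is at most $t^{-\beta_i}$. This density is in $L^{p_i}$.
\end{proof}

\begin{example}
Let $f_i(x,y)=y-a_ix-b_i$, $i=1,2$, where the four coefficients are independent and have the middle-third Cantor distribution. Then $f_i(0,y)$ has no density, so the results of \cite{MS} and \cite{AAL} do not apply on $\R^2$. The law of $(a_i,b_i)$ has finite $1$-energy. By the $L^2$ projection theorem \cite[Theorem 9.7]{Ma}, $a_ix+b_i$ has a density $p_x(y)$ for almost all $x$, and $p_x(y)\in L^2_{\rm loc}(\R^2)$. Since $d\mu_i\le\sqrt2\,p_x(y)\,dx\,dy$, the mixed volume formula holds on the whole plane.
\end{example}

\begin{example}
For the Gaussian linear forms from the introduction we have $B=\{0\}$ and $\M_B=1$. Replacing $f_1$ by $|x|^2f_1$ removes the origin from $Z(f_1)$. This does not change the zonoids, but it makes $\M_B=0$. So the last term in Theorem \ref{first} is not determined by the zonoids.
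\end{example}

\subsection{Euclidean spaces of functions}
Let $f_i$ be a standard Gaussian vector in a finite-dimensional Euclidean space $V_i\subset C^\infty(X,\R)$. The uniform distribution on the unit sphere gives the same zero sets. Let $D_i$ be the set where all functions of $V_i$ vanish. For $x\notin D_i$, let $\theta_i(x)\in V_i^*$ be the evaluation functional normalized to length $1$. Let ${\mathcal E}_i(x)\subset T_x^*$ be the ellipsoid with support function $|d\theta_i(\xi)|$.

For $I\subset\{1,\ldots,n\}$, denote by $X_I$ the set of points that belong to $D_i$ exactly for $i\in I$, and at which some functions $g_i\in V_i$, $i\in I$, have linearly independent differentials. The $g_i$ can be taken from fixed bases. Hence $X_I$ splits into finitely many Borel pieces $A$, each lying in a submanifold $Y=Z((g_i)_{i\in I})$ of dimension $n-|I|$. Let $v_I$ be the sum, over these pieces, of the mixed volumes $\V_A^F$ of the ellipsoids ${\mathcal E}_j$, $j\notin I$, projected to $T^*Y$. For $|I|=n$ this means $v_I=\#X_I$.

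\begin{corollary}
For arbitrary $V_1,\ldots,V_n$, the average number of non-degenerate common zeros equals
$$\sum_I\frac{(n-|I|)!}{(2\pi)^{n-|I|}}\;v_I .$$
\end{corollary}
\begin{proof}
We first compute the zonoid of one function $f\in V$ at $x\notin D$. Take balls in $V$ for the $K_m$, identify $V$ with $V^*$, and let $\varphi$ be the evaluation at $x$. On every ball, $P_{x,\eps}$ converges weakly to the standard Gaussian measure on $\varphi^\perp$ divided by $\sqrt{2\pi}\,|\varphi|$. For $f\in\varphi^\perp$ we have $df_x(\xi)=|\varphi|\,\langle f,d\theta(\xi)\rangle$, and $d\theta(\xi)\in\varphi^\perp$. So (\ref{support}) gives $\ZZ(x)={\mathcal E}(x)/2\pi$.

Every non-degenerate zero lies in exactly one $X_I$. The common zeros in a piece $A\subset Y$ of $X_I$ are those of the $f_j$, $j\notin I$. By Corollary \ref{small} on $Y$, they are almost surely non-degenerate on $Y$, hence countable, and their average number is the required term. At each of them, $\det(df_1,\ldots,df_n)$ is a multilinear form in $(f_i)_{i\in I}$ that does not vanish at $(g_i)_{i\in I}$. By independence, almost surely all these zeros are non-degenerate on $X$.
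\end{proof}

If all $D_i$ are empty, only $I=\emptyset$ remains, and almost surely all zeros are non-degenerate by Corollary \ref{small}. This is Theorem 1 of \cite{AK}.

\subsection{Arbitrary codimension}
Let $f_i:X\to\R^{c_i}$, $i=1,\ldots,k$, be independent random $C^1$ maps with $d=n-\sum c_i\ge0$. Let $\nu_{i,x}$ be their Kac measures and $B$ the union of their base loci. Put $f=(f_1,\ldots,f_k)$ and $Y=\bigcap Z(f_i)$. Define $\omega_i$ by (\ref{omega}), where now $\mu_i(A)=\E\,\HH^{n-c_i}(Z(f_i)\cap A)$.

\begin{theorem}\label{general}
{\rm(i)} Almost surely $Jf>0$ at $\HH^d$-almost every point of $Y\setminus B$. For every Borel set $A\subset X\setminus B$,
$$\E\,\HH^d(Y\cap A)=\int_A\Bigl(\int Jf(x)\,d\nu_{1,x}(f_1)\cdots d\nu_{k,x}(f_k)\Bigr)dx .$$
{\rm(ii)} If the functions $\omega_i$ are finite, then
$$\E\,\HH^d(Y\cap B\cap W)\le C_n\liminf_{t\to0}\ t^{1-k}\,\omega_1(t)\cdots\omega_k(t).$$
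\end{theorem}

Under the assumptions of \cite{MS}, the formula in (i) is a consequence of their wedge property. The criterion given by (ii) is again exact, see the end of \ref{proof3}.

\section{Kac measures}\label{kac}

In this section $f:X\to\R^c$ is a single random $C^1$ map, $B$ is its base locus and $d=n-c$.

\subsection{Blowing up the zero set}
Define a measure $\Lambda$ on $X\times\F$ by
$$\int\alpha\,d\Lambda=\E\int_{Z(f)}\alpha(y,f)\,d\HH^d(y).$$
Let $M_m=\{(y,f)\in X\times K_m\ |\ Jf(y)>0\}$. For $\alpha\in C_c(M_m)$, the inner integral is a continuous function on $K_m$ by the implicit function theorem. Therefore $\Lambda$ is well defined, is carried by $\bigcup M_m$ and is a Radon measure on each $M_m$. Its projection to $X$ is the mean volume $\mu$ of $Z(f)$.

Fix $x$ and $m$. For $\psi\in C_c(T_x\times L_m(x))$, $\phi\in C_c(\R^c\times L_m(x))$ and small $r>0$ put
\begin{align*}
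\int\psi\,d\Lambda_r&=r^{-n}\int\psi(r^{-1}\exp_x^{-1}y,f)\,d\Lambda(y,f),\\
\int\phi\,dQ_r&=r^{-c}\int\phi(r^{-1}f(x),f)\,dP(f).
\end{align*}
Here $\psi$ and $\phi$ are extended by zero, and $y$ runs over a neighborhood of $x$. Observe that
\begin{equation}\label{QP}
Q_r(\{\|a\|\le R\}\times S)=(2R)^c\,P_{x,Rr}(S).
\end{equation}
We compare $\Lambda_r$ with $Q_r$ by means of the Radon transform
$$\hat\psi(a,f)=\int_{\{w\,|\,a+df_x(w)=0\}}\psi(w,f)\,d\HH^d(w).$$
It maps $C_c(T_x\times L_m(x))$ to $C_c(\R^c\times L_m(x))$, and
\begin{equation}\label{fub}
\int\psi(w,f)\,dw=\frac1{Jf(x)}\int\hat\psi(a,f)\,da .
\end{equation}
Every $\phi$ is of the form $\hat\psi$, with $\psi\ge0$ if $\phi\ge0$. Indeed, take
$$\psi(w,f)=\phi(-df_x(w),f)\,\zeta(\pi_fw).$$
Here $\pi_f$ is the orthogonal projection onto $\ker df_x$, and $\zeta\ge0$ is a radial function in $C_c(T_x)$ with integral $1$ over every $d$-dimensional subspace.

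\begin{lemma}\label{blow}
Given $\psi$, there is a compact set $S\subset\R^c\times L_m(x)$ with the following properties. For small $r$, both terms of
$$\Delta_r(f)=r^{-d}\int_{Z(f)}\psi(r^{-1}\exp_x^{-1}y,f)\,d\HH^d(y)-\hat\psi(r^{-1}f(x),f)$$
vanish unless $(r^{-1}f(x),f)\in S$, and $\Delta_r\to0$ uniformly on $K_m$ as $r\to0$. Consequently,
\begin{equation}\label{compare}
\Bigl|\int\psi\,d\Lambda_r-\int\hat\psi\,dQ_r\Bigr|\le o(1)\,Q_r(S).
\end{equation}
\end{lemma}
\begin{proof}
Let $\psi$ be supported in $\{|w|\le R\}\times S_0$, where $S_0\subset L_m(x)$ is compact. The maps from $K_m$ are uniformly Lipschitz near $x$. So we can take $S=\{\|a\|\le R'\}\times S_0$ with $R'$ large.

Suppose that $r_j\to0$ and $(r_j^{-1}f_j(x),f_j)\to(a,f)$ in $S$. Then the maps $w\mapsto r_j^{-1}f_j(\exp_xr_jw)$ converge in $C^1_{\rm loc}$ to the affine submersion $a+df_x(w)$. The rescaled metrics converge to the Euclidean metric of $T_x$. By the implicit function theorem, both terms of $\Delta_{r_j}(f_j)$ tend to $\hat\psi(a,f)$. Since $S$ is compact, $\Delta_r\to0$ uniformly. Integration against $r^{-c}P$ gives (\ref{compare}).
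\end{proof}

\begin{lemma}\label{base}
A point $x$ is not a base point if and only if, for every $m$, the measures $\Lambda_r$ remain bounded on each compact set as $r\to0$. In particular, $\limsup_{r\to0}r^{-n}\mu(U(x,r))=\infty$ for $x\in B$.
\end{lemma}
\begin{proof}
By (\ref{QP}), $x\notin B$ means that the $Q_r$ remain bounded on compact sets. In that case so do the $\Lambda_r$, by (\ref{compare}).

Conversely, given a compact set $S_1$, choose $\psi\ge0$ with $\hat\psi\ge2$ on $S_1$. For small $r$ we have $|\Delta_r|\le1$. So the first term of $\Delta_r(f)$ is at least $1$ whenever $(r^{-1}f(x),f)\in S_1$. Hence $Q_r(S_1)\le\int\psi\,d\Lambda_r$.
\end{proof}

\subsection{Kac--Rice formula}

\begin{theorem}\label{KR}
For every random $C^1$ map, $|B|=0$ and the Kac measure $\nu_x$ exists for almost all $x$. For every Borel function $\alpha\ge0$ on $X\times\F$,
$$\E\int_{Z(f)\setminus B}\alpha(x,f)\,d\HH^d(x)=\int_X\int\alpha(x,f)\,Jf(x)\,d\nu_x(f)\,dx .$$
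\end{theorem}

We use two standard facts about a Radon measure $\sigma$ on $X$, see \cite[Chapter 2]{Ma}. Let $\rho$ be the density of its absolutely continuous part. First, for almost all $x$ and all $\phi\in C_c(T_x)$,
\begin{equation}\label{leb}
r^{-n}\int\phi(r^{-1}\exp_x^{-1}y)\,d\sigma(y)\longrightarrow\rho(x)\int\phi(w)\,dw\qquad(r\to0).
\end{equation}
Second, if $\sigma\ge0$, its singular part is carried by the points at which $r^{-n}\sigma(U(x,r))\to\infty$.

\begin{proof}
The measure $\Lambda$ is $\sigma$-finite. Take an equivalent finite measure, apply the Lebesgue decomposition to its projection on $X$, and disintegrate. We obtain a Borel set $N$ with $|N|=0$ and a measurable family of measures $\lambda_x$, carried by $\bigcup_mL_m(x)$, such that
\begin{equation}\label{dis}
d\Lambda(x,f)=d\lambda_x(f)\,dx\quad\text{on }(X\setminus N)\times\F .
\end{equation}

Fix $m$. Choose continuous functions $\chi_l:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1/(2l)]$ and to $1$ on $[1/l,\infty)$. Let $\beta$ run over a countable dense subset of $C(K_m)$ containing $1$. The formula
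$$\sigma_{\beta,l}(A)=\int_{A\times K_m}\beta(f)\,\chi_l(Jf(y))\,d\Lambda(y,f)$$
defines countably many signed Radon measures on $X$. By (\ref{dis}), their absolutely continuous parts have densities $\int_{K_m}\beta(f)\chi_l(Jf(x))\,d\lambda_x(f)$. For almost all $x$, (\ref{leb}) holds for all of them and for all $m$. Fix such a point. Then
\begin{multline*}
r^{-n}\int_{X\times K_m}\psi(r^{-1}\exp_x^{-1}y,f)\,\chi_l(Jf(y))\,d\Lambda\\
\longrightarrow\int_{T_x}\int_{K_m}\psi(w,f)\,\chi_l(Jf(x))\,d\lambda_x(f)\,dw
\end{multline*}
for $\psi(w,f)=\phi(w)\beta(f)$. By uniform approximation, with errors controlled by $\sigma_{1,l}$, this extends to all $\psi\in C_c(T_x\times K_m)$. If $\psi\in C_c(T_x\times L_m(x))$, $l$ is large and $r$ is small, the factors $\chi_l$ equal $1$ wherever $\psi\ne0$. Thus $\Lambda_r\to dw\otimes\lambda_x$ vaguely on $T_x\times L_m(x)$.

By Lemma \ref{base}, $x\notin B$. This proves $|B|=0$. It also shows that the right hand side of (\ref{compare}) tends to $0$. Put $d\nu_x=d\lambda_x/Jf(x)$. Since every $\phi$ is a Radon transform, (\ref{fub}) and (\ref{compare}) give $Q_r\to da\otimes\nu_x$ vaguely. The limit does not charge the set $\{\|a\|=1\}$, so $P_{x,\eps}\to\nu_x$ vaguely on $L_m(x)$. Hence $\nu_x$ is the Kac measure.

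In view of (\ref{dis}), it remains to show that $\Lambda((N\setminus B)\times\F)=0$. The restriction of $\sigma_{1,l}$ to $N$ is singular. It is therefore carried by points $x$ with $r^{-n}\sigma_{1,l}(U(x,r))\to\infty$. For small $r$, the conditions $f\in K_m$, $y\in U(x,r)$ and $\chi_l(Jf(y))>0$ imply $Jf(x)\ge1/(3l)$. So at such a point $\Lambda_r$ is unbounded on the compact set
$$\{|w|\le1\}\times\{f\in K_m\ |\ Jf(x)\ge1/(3l)\},$$
and $x\in B$ by Lemma \ref{base}. Thus $\sigma_{1,l}(N\setminus B)=0$ for all $l$ and $m$, which is what we need.
\end{proof}

\subsection{Degenerate zeros}

\begin{proposition}\label{bul}
Let $K\subset\F$ be compact, and let $q\ge0$ be a continuous function on $X\times\F$. Suppose that for every $x\in A$ and every $\delta>0$,
$$\limsup_{\eps\to0}P_{x,\eps}\{f\in K\ |\ q(x,f)>\delta\}<\infty .$$
Then, for almost all $f\in K$, the set $\{x\in A\ |\ f(x)=0,\ Jf(x)=0,\ q(x,f)>0\}$ has $\HH^d$-measure zero.
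\end{proposition}
\begin{proof}
Fix $\delta,\tau>0$ and a compact set $X_0\subset X$. Let $G$ be the set of $x\in X_0$ such that
$$P\{f\in K\ |\ q(x,f)>\delta,\ \|f(x)\|<\eps\}\le\tau\eps^c\quad\text{for all }\eps>0 .$$
The left hand side is lower semicontinuous in $x$, so $G$ is compact. For each $\delta$, countably many such sets cover $A$. It is therefore enough to show that
$$T(f)=\{x\in G\ |\ f(x)=0,\ Jf(x)=0,\ q(x,f)\ge3\delta\}$$
is $\HH^d$-null for almost all $f\in K$.

Let $L$ be a bound for $|df|$, $f\in K$, in a neighborhood of $G$. Fix $R\ge1$ and let $G_\eps$ be the $R\eps$-neighborhood of $G$. For $f\in K$ put
$$\Omega_\eps(f)=\{x\in G_\eps\ |\ \|f(x)\|<\eps,\ q(x,f)>2\delta\}.$$
Let $\eps$ be small, $x\in\Omega_\eps(f)$, and let $y\in G$ be a nearest point to $x$. Then $\|f(y)\|<(1+LR)\eps$ and $q(y,f)>\delta$. By Fubini's theorem,
\begin{equation}\label{occ}
\int_K\eps^{-c}|\Omega_\eps(f)|\,dP\le\tau|G|+\tau(1+LR)^c\,|G_\eps\setminus G|\longrightarrow\tau|G| .
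\end{equation}

For $z\in T(f)$ we have $\dim\ker df_z\ge d+1$. So the set of $w\in T_z$ with $|w|<R$ and $\|df_z(w)\|\le1/2$ has volume at least $\kappa R^{d+1}$, where $\kappa>0$ depends only on $n$ and $L$. For small $\eps$, uniformly in $z$, the map $w\mapsto\exp_z\eps w$ sends this set into $\Omega_\eps(f)$. Take a maximal $2R\eps$-separated subset of $T(f)$, consisting of $N_\eps$ points. The balls of radius $R\eps$ about these points are disjoint, so
$$\eps^{-c}|\Omega_\eps(f)|\ge\tfrac12\,\kappa R\cdot N_\eps(R\eps)^d .$$
The closed balls of radius $2R\eps$ cover $T(f)$. Hence
$$\HH^d(T(f))\le\frac{C}{R}\,\liminf_{\eps\to0}\eps^{-c}|\Omega_\eps(f)|,$$
with $C$ independent of $R$. By Fatou's lemma and (\ref{occ}), the upper integral of $\HH^d(T(f))$ over $K$ is at most $C\tau|G|/R$. Now let $R\to\infty$.
\end{proof}

\section{Proofs of main results}\label{proofs}

\subsection{Proof of Theorems \ref{general}(i) and \ref{first}}\label{proof1}
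An index $i$ marks the objects attached to $f_i$. For $f=(f_1,\ldots,f_k)$ take $K_m=\prod_iK_{i,m}$. The maps are independent and we use the maximum norm, so
$$P_{x,\eps}=P_{1,x,\eps}\otimes\ldots\otimes P_{k,x,\eps}.$$
Also, $L_m(x)$ is an open subset of $\prod_iL_{i,m}(x)$. It follows that the base locus of $f$ is contained in $B$. Vague convergence is preserved by finite products. So wherever all $\nu_{i,x}$ exist, the Kac measure of $f$ is the restriction of $\bigotimes_i\nu_{i,x}$ to $\{Jf(x)>0\}$. Theorem \ref{KR} now gives $|B|=0$ and the formula of Theorem \ref{general}(i), with $Z(f)$ in place of $Y$.

Apply Proposition \ref{bul} with $K=K_m$ and $q(x,f)=\min_iJf_i(x)$. Its assumption holds on $X\setminus B$, by the same product formula. Letting $m\to\infty$, we see that almost surely $\HH^d\bigl(Y\setminus(Z(f)\cup B)\bigr)=0$. This proves Theorem \ref{general}(i).

Now let $k=n$ and $c_i=1$. Then $\HH^d$ is the counting measure and $Jf=|\det(df_1,\ldots,df_n)|$. Recall that if zonoids $A_i$ have support functions $\frac12\int|u(\xi)|\,d\gamma_i(u)$, where the $\gamma_i$ are finite measures with compact support, then
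$$n!\,\V(A_1,\ldots,A_n)=\int|\det(u_1,\ldots,u_n)|\,d\gamma_1(u_1)\cdots d\gamma_n(u_n),$$
see \cite[Theorem 5.3.2]{Sch}. Take for $\gamma_i$ the image under $f_i\mapsto df_{i,x}$ of the measure $\nu_{i,x}$ restricted to $\{f_i\in K_{i,m}\ |\ Jf_i(x)\ge1/m\}$. As $m\to\infty$, the corresponding zonoids increase, and their union is dense in $\ZZ_i(x)$. By continuity of mixed volumes and monotone convergence, the inner integral in Theorem \ref{general}(i) equals $n!\,\V(\ZZ_1(x),\ldots,\ZZ_n(x))$. Since $|B|=0$, Theorem \ref{first} follows.\hfill$\square$

\subsection{Proof of Theorems \ref{general}(ii) and \ref{second}}\label{proof2}
Theorem \ref{second} follows from Theorem \ref{first} and the case $k=n$ of Theorem \ref{general}(ii), so we prove the latter. Below, $C$ stands for various constants depending only on $n$.

Fix $t>0$ and put $\ell_i=2\omega_i(t)/t$. Call a Borel set $A\subset W$ of finite volume {\it $i$-heavy} if $\mu_i(A)>\ell_i|A|$, and {\it heavy} if it is $i$-heavy for some $i$. A set of volume $s\ge t$ splits into at most $2s/t$ sets of volume $\le t$. Hence a heavy set has volume less than $t$. A finite disjoint union of $i$-heavy sets is $i$-heavy. Therefore any disjoint family of heavy sets has total volume at most $kt$.

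Let $X_0\subset W$ be compact. Choose $r_0$ so that the balls $U(x,r)$ with $x\in X_0$ and $r\le r_0$ lie in $W$ and have the Euclidean volume up to a factor $2$. We consider only such balls. The heavy ones have radius at most $Ct^{1/n}$, which is less than $r_0/6$ for small $t$.

By Lemma \ref{base}, every $x\in B\cap X_0$ is the center of a heavy ball. Choose one whose radius exceeds half the supremum of the radii of heavy balls centered at $x$. The $5r$-covering lemma selects disjoint balls $U(x_j,r_j)$ among these, such that the $U(x_j,5r_j)$ cover $B\cap X_0$. Then $\sum r_j^n\le Ct$, and the balls $U_j=U(x_j,6r_j)$ are not heavy. Put
$$S_t=\sum_jr_j^d\,\prod_{i=1}^k\frac{\HH^{n-c_i}(Z(f_i)\cap U_j)}{r_j^{\,n-c_i}} .$$
We have $d-\sum(n-c_i)=n-kn$ and $\mu_i(U_j)\le C\ell_ir_j^n$. By independence,
\begin{equation}\label{ES}
\E S_t\le C\,\ell_1\cdots\ell_k\sum_jr_j^n\le C\,t^{1-k}\,\omega_1(t)\cdots\omega_k(t).
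\end{equation}

Now fix $f_1,\ldots,f_k$. Let $T_\delta$ be the set of $z\in Y\cap B\cap X_0$ such that, for all $i$ and all $r\le\delta$, the measure $\HH^{n-c_i}(Z(f_i)\cap U(z,r))$ is at least half the volume of a Euclidean $(n-c_i)$-ball of radius $r$. Since the $Z(f_i)$ are $C^1$ submanifolds, the sets $T_\delta$ increase to $Y\cap B\cap X_0$ as $\delta\to0$.

Let $t$ be so small that all $r_j\le\delta$. If $U(x_j,5r_j)$ contains a point $z\in T_\delta$, then $U(z,r_j)\subset U_j$, and the $j$-th term of $S_t$ is at least $r_j^d/C$. These balls cover $T_\delta$, and their radii tend to $0$ with $t$. Hence $\HH^d(T_\delta)\le C\liminf S_t$ along any sequence $t\to0$. Letting $\delta\to0$, we get the same bound for $\HH^d(Y\cap B\cap X_0)$.

Take a sequence $t\to0$ that realizes the lower limit in the theorem, and apply Fatou's lemma to (\ref{ES}). Finally, let $X_0$ exhaust $W$.\hfill$\square$

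\subsection{Proof of Theorem \ref{third}}\label{proof3}
We start with $n$ families of parallel hyperplanes and squeeze them, one family at a time. Most intersection points are pushed into a null set, while each family obeys its bound $w_i$.

\smallskip
{\it The order of squeezing.} The functions $b_i(t)=\kappa w_i(t)/t$ are non-increasing. Choose $\kappa\ge1$ so large that $b_i\ge1$ and $\prod b_i(t)\ge1/t$ on $(0,1]$. Define numbers $a_{i,l}$ with $\prod_ia_{i,l}=2^l$ as follows. Put $a_{i,0}=1$. At step $l$, there is an index $i=i(l)$ with $a_{i,l}\le b_i(2^{-l})$. Put $a_{i,l+1}=2a_{i,l}$ for this index and leave the other numbers unchanged. Then
\begin{equation}\label{ab}
a_{i,l}\le2\,b_i(2^{-l})\quad\text{for all }i,l .
\end{equation}

\smallskip
{\it The construction.} A box is a product of closed intervals of positive length. When the index $i$ is fixed, $\hat x$ denotes the coordinates other than $x_i$. We construct diffeomorphisms $G_l$ of $[0,1]^n$ and sets $E_0\supset E_1\supset\ldots$, each a finite union of boxes with disjoint interiors, with the following properties.
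\begin{itemize}
\item[(a)] On each box of $E_l$, the map $G_l^{-1}$ is affine with linear part ${\rm diag}(a_{1,l},\ldots,a_{n,l})$.
\item[(b)] The sets $\Sigma_l=G_l^{-1}(E_l)$ decrease, and $1-\eta<|\Sigma_l|=2^l|E_l|\le1$.
\item[(c)] For all $i$ and $s\in[0,1]$, the image under $G_l$ of the slice $\{x_i=s\}$ is a graph $x_i=g_{i,l}(s,\hat x)$, where $g_{i,l}$ is smooth and $\partial_sg_{i,l}\ge1/a_{i,l}$.
\end{itemize}
Put $G_0={\rm id}$ and $E_0=[0,1]^n$.

Suppose that $G_l$ and $E_l$ are constructed. Let $i=i(l)$ and take a small $\delta>0$. Choose a smooth $1$-periodic function $u$ that vanishes near the integers, with $u'\ge-1/2$ everywhere and $u'=-1/2$ on $[\delta,1-\delta]$. Write each box of $E_l$ as $\Pi=[\alpha,\beta]\times\hat\Pi$, where the first factor corresponds to $x_i$. Choose a smooth function $0\le\chi\le1$ supported in the interior of $\hat\Pi$ and equal to $1$ on a box $\hat\Pi'$ with $|\hat\Pi'|\ge(1-\delta)|\hat\Pi|$. Let $N$ be a large integer, $h=(\beta-\alpha)/N$, and
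$$\Phi(x)=x+h\,u\Bigl(\frac{x_i-\alpha}h\Bigr)\chi(\hat x)\,e_i\qquad(x\in\Pi).$$
Outside $E_l$ put $\Phi={\rm id}$. Then $\Phi$ is a diffeomorphism preserving every box $\Pi$, and $\partial\Phi_i/\partial x_i\ge1/2$. On the boxes
$$[\alpha+(j+\delta)h,\ \alpha+(j+1-\delta)h]\times\hat\Pi',\qquad0\le j<N,$$
it is affine and halves the $i$-th side. Let $E_{l+1}$ be the union of their images, and put $G_{l+1}=\Phi\circ G_l$. Then (a) holds. Moreover, $\Sigma_{l+1}\subset\Sigma_l$ and $|\Sigma_{l+1}|\ge(1-3\delta)|\Sigma_l|$, so (b) holds for small $\delta$.

By (a), a graph of the $j$-th family at stage $l$ meets $\Pi$, if at all, in a slice $\{x_j={\rm const}\}$. For $j\ne i$ this slice is preserved by $\Phi$, so $g_{j,l+1}=g_{j,l}$. The graphs of the $i$-th family are moved along $e_i$, and $\partial_sg_{i,l+1}\ge\frac12\partial_sg_{i,l}$. This gives (c).

For fixed $s$, the difference $g_{i,l+1}-g_{i,l}$ is a sum of functions $h\,u({\rm const})\,\chi(\hat x)$, one for each box met by the graph. We choose $N$ so large that all its $\hat x$-derivatives of orders $0,\ldots,l+1$ are at most $2^{-l-2}/n$ in absolute value, uniformly in $s$.

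\smallskip
{\it The zeros.} The functions $g_{i,l}(s,\cdot)$ converge in $C^\infty$, uniformly in $s$, to functions $g_i(s,\cdot)$. The first partial derivatives of the limits are at most $1/(2n)$ in absolute value. Put
$$f_i(x)=x_i-g_i(s_i,\hat x),$$
where $s=(s_1,\ldots,s_n)$ is uniformly distributed in the cube. The map $x\mapsto x-f(x)$ sends the closed cube to itself, and its differential has norm at most $1/2$. So $df$ is invertible everywhere, and there is exactly one common zero in the closed cube.

The set $E=\bigcap E_l$ is a compact null subset of $X$. If $s\in\bigcap\Sigma_l$, then $G_l(s)\in E_l$ lies on all $n$ graphs of stage $l$. Any limit point of the sequence $G_l(s)$ is therefore a common zero lying in $E$. By (b),
\begin{equation}\label{mass}
0<\M_X\le1,\qquad\M_E\ge1-\eta\ge(1-\eta)\,\M_X .
\end{equation}

\smallskip
{\it The mean areas.} Fix $i$. Let $\gamma_l(s,\hat x)=(g_{i,l}(s,\hat x),\hat x)$ and $\gamma=\lim\gamma_l$. The area element of the graphs is at most $2$, so $\mu_i(A)\le2|\gamma^{-1}(A)|$. Points outside $E_l$ are not moved after stage $l$. Hence $\gamma^{-1}(A)\subset\gamma_l^{-1}(A\cup E_l)$. By (b) and (c),
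$$\mu_i(A)\le2a_{i,l}\,(|A|+2^{-l}).$$
For $2^{-l-1}<t\le2^{-l}$, this inequality, (\ref{ab}) and the concavity of $w_i$ give
$$\omega_i(t)\le8\cdot2^{-l}\,b_i(2^{-l})=8\kappa\,w_i(2^{-l})\le16\kappa\,w_i(t).$$

Finally, put $p=1/(16\kappa)$ and, independently for each $i$, replace $f_i$ with probability $1-p$ by the function $x_i+1$, which has no zeros. This multiplies $\mu_i$ by $p$ and every $\M_A$ by $p^n$. Now $\omega_i\le w_i$, and we still have $0<\M_X\le1$ and $\M_E\ge(1-\eta)\M_X$ by (\ref{mass}). Since $|E|=0$, Theorem \ref{first} yields
$$n!\,\V^F_X(\ZZ_1,\ldots,\ZZ_n)=n!\,\V^F_{X\setminus E}(\ZZ_1,\ldots,\ZZ_n)\le\M_{X\setminus E}\le\eta\,\M_X .\eqno\square$$

The same examples show that the criterion from Theorem \ref{general}(ii) is exact for all codimensions. Given $w_1,\ldots,w_k$ with $\liminf t^{1-k}\prod w_i(t)>0$, take the above functions on $(0,1)^k$ and lift them to $(0,1)^n$. Add to the $i$-th function $c_i-1$ components $x_j-s_j$, with distinct $j>k$ and independent uniform $s_j$. This multiplies $\mu_i$ by Lebesgue measure in the new variables, so $\omega_i\le w_i$ by Jensen's inequality. The intersection has positive mean $\HH^d$-measure in the null set $E\times(0,1)^{n-k}$. By Theorem \ref{general}(i), this mass lies in $B$.

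\end{document}
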